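\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\renewcommand{\Im}{\operatorname{Im}}

\title[Existence of Monge-Amp\`ere exhaustions]
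{Which almost homogeneous manifolds\\ have Monge-Amp\`ere exhaustions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kalka, Patrizio and Spiro states that, for three classes of compact
almost homogeneous manifolds, the complement of a complex singular orbit has an
essentially unique invariant Monge-Amp\`ere exhaustion. The statement fails for
the manifolds of mixed type, and for one of the two ends of a manifold with two
ends. We give a short proof in all the cases in which it is true, and show that
in the others no Monge-Amp\`ere exhaustion exists. The Monge-Amp\`ere equation
and uniqueness survive in all three classes. The accompanying rigidity theorem
is also corrected and reproved.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical sources of plurisubharmonic exhaustions that solve the
homogeneous complex Monge-Amp\`ere equation. One is the logarithm of the norm on
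a negative line bundle, the model for the strictly parabolic manifolds of Stoll
and Burns (\cite{St,Bu}). The other is the length function on a Grauert tube
(\cite{GS,LS}), which Patrizio and Wong \cite{PW} computed explicitly over the
compact symmetric spaces of rank one.

Kalka, Patrizio and Spiro \cite{KPS} placed both in one framework. They consider
compact complex manifolds $M$ on which a compact group $G$ acts with
cohomogeneity one and with singular orbits $S$, $S'$, the first of which is
complex. Their manifolds fall into three classes:
\begin{itemize}
\item {\it Type 1} (two ends): $M\setminus S$ is a line bundle over a flag
manifold;
\item {\it Type 2}: $M\setminus S$ is a Morimoto-Nagano space, that is, the
complexification of a compact symmetric space of rank one;
\item {\it Type 3} (mixed type): $M$ is a bundle over a flag manifold with
fibers of Type 2.
\end{itemize}
Their main result, \cite[Thm.~3.2]{KPS}, says that $M\setminus S$ always has an
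invariant Monge-Amp\`ere exhaustion, unique up to scale once normalized along
$S'$. (All references are to the arXiv version.)

{\it That statement cannot be proved in full, because it is false.} One of the
manifolds $M\setminus S$ of Type 3 is the complement of the diagonal in
$\bC P^2\times\bC P^2$, which is covered by compact curves
(Example~\ref{example}). The faulty step is the assertion in
\cite[\S 3.2.3]{KPS} that the principal orbits in Type 3 are strongly
pseudoconvex. The classification they come from, \cite{AS}, concerns Levi
non-degenerate structures of any signature. Our Theorem~\ref{main} proves that
a Monge-Amp\`ere exhaustion exists exactly in Type 2, and in Type 1 when the
line bundle is negative. It also proves, in all three classes, the assertions
of \cite[Thm.~3.2]{KPS} that do not involve positivity.

The argument of \cite{KPS} relies on a theory of distinguished normal geodesics,
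on Stenzel's formula for the complex structure of a Morimoto-Nagano space, on
the slice theorem, and on the pseudoconvexity of the orbits as an input. We need
none of these. In Type 2 the solution is
$$u=\tfrac12\log\|\Phi\|_{\rm op}\ ,$$
where $\Phi$ is the holomorphic map that sends a point to its symmetry. This
makes $u$ visibly plurisubharmonic, and the Hilbert-Schmidt norm of the same map
gives strictness. No root decomposition, Hessian computation or case-by-case
check is involved. In Type 3, a torus that acts trivially on a fiber splits the
Levi form into two blocks. The block along the fiber gives the equation. The
other block has trace zero, which rules out positivity. In \S\ref{rigidity} we
treat the rigidity theorem \cite[Thm.~4.2]{KPS}, which needs a correction as
well.

The exhaustions themselves are not new. In Type 1 the argument is the classical
one (see \cite{Gr}). In Type 2 the closest work is \cite{PW}, where the solution
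is written as a function of the Euclidean norm in an affine model. Positivity
can also be obtained from the correspondence between invariant plurisubharmonic
functions and convex functions (\cite{AL,Bi}); the two norms of $\Phi$, which is
Cartan's classical map, replace that theorem here. Levi forms of fibrations like
those of Type 3 were studied by Azad \cite{Az}, and an orthogonal splitting of
the complex Hessian in a general setting is in Marini and Nacinovich \cite{MN}.
We therefore claim no priority for the failure of pseudoconvexity, although we
know of no earlier correction of \cite{KPS}. No result of these papers is used
in our proofs.

\subsection{Notation}
We write $J$ for complex structures and $d^c\psi=-d\psi\circ J$, so that
$dd^c=2i\p\bar\p$. The Levi form of a real function $\psi$ is the Hermitian form
$\cL\psi(v)=dd^c\psi(v,Jv)$. If a Lie group acts on a manifold, $\wh X$ is the
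vector field generated by an element $X$ of its Lie algebra, and
$[\wh X,\wh Y]=-\wh{[X,Y]}$. Orthogonality in the Lie algebra $\fg$ of a compact
semisimple group refers to the negative of the Killing form.

\section{Monge-Amp\`ere exhaustions and Levi forms}

We adopt the terminology of \cite[Def.~2.1]{KPS}.

\begin{definition}\label{def}
Let $\cX$ be a complex manifold of dimension $n$. A smooth proper map
$\tau:\cX\to[0,R)$, $R\le\infty$, is a {\it Monge-Amp\`ere exhaustion} if, on
$\{\tau>0\}$,
\begin{itemize}
\item[1)] $\tau$ is strictly plurisubharmonic;
\item[2)] for some smooth $f$ with $f'\ne0$, the function $u=f\circ\tau$ is
plurisubharmonic and $(dd^cu)^n=0$.
\end{itemize}
The Remmert reduction of such an $\cX$ is called a {\it Monge-Amp\`ere space},
and the image of $\{\tau=0\}$ in it is the {\it soul}.
\end{definition}

Let $u$ be a smooth real function without critical points on a complex manifold
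of dimension $n\geq 2$. Let $\cD=\ker du\cap\ker d^cu$ be the complex tangent
distribution of its level sets, and put $\lambda=\cL u|_{\cD}$. For a smooth
function $h$ of one variable,
\begin{equation}\label{chain}
\cL(h\circ u)=h'(u)\,\cL u+h''(u)\,q\ ,\qquad q(v):=du(v)^2+du(Jv)^2\ .
\end{equation}
In particular $\cL(h\circ u)|_\cD=h'(u)\lambda$.

\begin{lem}\label{lemma}
Assume that
\begin{equation}\label{kernel}
\text{at every point, $\ker dd^cu$ contains a vector $v$ with $du(v)\neq0$.}
\end{equation}
Then $(dd^cu)^n=0$, and the following hold.
\begin{itemize}
\item[a)] If $\lambda>0$, then $u$ is plurisubharmonic, $e^u$ is strictly
plurisubharmonic, and so is $u^2$ where $u>0$.
\item[b)] If $\lambda$ is non-degenerate and the range of $u$ is an interval,
then $(dd^c(h\circ u))^n=0$ only if $h$ is affine on that interval.
\end{itemize}
\end{lem}

\begin{proof}
The complex line $\cZ$ spanned by $v$ lies in $\ker dd^cu$ and is complementary
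to $\cD$. By \eqref{chain}, the Levi form of $h\circ u$ is block diagonal on
$\cD\oplus\cZ$:
$$\cL(h\circ u)=h'(u)\,\lambda\ \oplus\ h''(u)\,q|_{\cZ}\ ,\qquad q|_\cZ>0\ .$$
Taking $h(t)=t,\ e^t,\ t^2$ gives the equation and (a). In (b), the determinant
vanishes identically only if $(h')^{n-1}h''=0$. Then $(h')^n$ is constant, and
so is $h'$.
\end{proof}

\section{Exhaustions of almost homogeneous manifolds}

\subsection{The three classes}
These are the manifolds in canonical form of \cite[\S 3.2]{KPS}. In each case
$G$ is a compact connected semisimple group, whose action extends to a
holomorphic action of $G^\bC$. We put $M_o=M\setminus S$ and $n=\dim_\bC M$. All
flag manifolds have positive dimension.

\subsubsection{Type 1}
Here $M$ is a homogeneous $\bC P^1$-bundle over a flag manifold $B=G^\bC/P$, and
$S$, $S'$ are disjoint holomorphic sections. So $P$ fixes two points of
$\bC P^1$, and $M_o$ is a homogeneous holomorphic line bundle
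$$\pi:L=G\times_{G\cap P}\bC\longrightarrow B$$
with zero section $S'$. The group $G\cap P$ acts on $\bC$ through a character
onto the unit circle. Exchanging $S$ and $S'$ replaces $L$ by its dual.

\subsubsection{Type 2}
Here $S'=G/K$ is a compact symmetric space of rank one and dimension $n\ge2$,
and $M_o=G^\bC/K^\bC$, with base point $o$. Let $\fg=\fk+\fp$ be the Cartan
decomposition. Rank one means that $K$ is transitive on the spheres of $\fp$.
The map
\begin{equation}\label{polar}
G\times_K\fp\longrightarrow M_o\ ,\qquad [g,X]\longmapsto g\,e^{iX}\cdot o\ ,
\end{equation}
is a diffeomorphism. This is the polar decomposition (\cite{Mo}), by which the
complex structure of $TS'$ is defined in \cite{KPS}.

\subsubsection{Type 3}
Here $M=G\times_{G_Q}F$ fibers holomorphically over a flag manifold $B=G/G_Q$.
The fiber $F$ is $\bC P^s$ or the quadric $\mathcal Q^s$, $s\ge2$, and $G_Q$
acts on it with the same image as the standard action of $\mathrm{SO}_{s+1}$. We
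identify $F$ with the fiber over the base point. Then $F_o=F\setminus S$ is the
space of Type 2 over $\bR P^s$ or the $s$-sphere. Which triples $(G,G_Q,F)$
occur (\cite[Table 1]{KPS}) will not matter.

\subsection{Existence, non-existence and uniqueness}

\begin{theo}\label{main}
Let $M$ be of Type 1, 2 or 3. Put $f(t)=\log t$ in Type 1 and $f(t)=\sqrt t$
otherwise.
\begin{itemize}
\item[i)] There is a smooth, proper, $G$-invariant function
$\tau:M_o\to[0,\infty)$ such that:
\begin{itemize}
\item[$\alpha$)] $u=f\circ\tau$ satisfies $(dd^cu)^n=0$ on $\{\tau>0\}$;
\item[$\beta$)] $\{\tau=0\}=S'$;
\item[$\gamma$)] in Type 1, $u=\log|w|^2+O(1)$ near each point of $S'$, where
$w$ is a local holomorphic coordinate with $S'=\{w=0\}$; otherwise $u$ is
continuous on $M_o$.
\end{itemize}
\item[ii)] In Type 2, and in Type 1 with $L$ negative, $\tau$ is a
Monge-Amp\`ere exhaustion, with $u$ plurisubharmonic. Hence the Remmert
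reduction of $M_o$ is a Monge-Amp\`ere space.
\item[iii)] In all other cases $M_o$ has no Monge-Amp\`ere exhaustion, invariant
or not. In Type 3, however, $\tau$ restricts to one on each fiber.
\item[iv)] If the principal orbits are Levi non-degenerate, as they are in
{\rm (ii)}, the properties in {\rm (i)} determine $\tau$ up to a positive
factor.
\end{itemize}
\end{theo}

\begin{rem}
In \cite[Thm.~3.2]{KPS} the conclusion of (ii) is claimed in every case. The
hypothesis of (iv) is part of the setting of that paper. In Type 1, the orbits
are strongly pseudoconvex when $L$ is negative or positive, and then exactly one
of the two choices of $S$ works. Finally, condition ($\gamma$) is printed there
as $u=\log\|z\|+O(1)$. This is impossible, since $\tau$ vanishes on a
hypersurface, and we have stated the normalization that their proof uses.
\end{rem}

\begin{ex}\label{example}
Take case $I_2$ of \cite[Table 1]{KPS} with $G=\mathrm{SU}_3$. The base is the
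manifold of lines $\ell\subset\bC P^2$, and the fiber over $\ell$ is the quadric
$\ell\times\ell$. The complex singular orbit is the union of the diagonals. Two
distinct points determine their line, so
$$M_o=\{(p,p')\in\bC P^2\times\bC P^2\ :\ p\neq p'\}\ .$$
If $\ell'$ is a line through $p'$ that misses $p$, then $\{p\}\times\ell'$ is a
compact curve in $M_o$ through $(p,p')$. A Monge-Amp\`ere exhaustion would have
a positive maximum on one of these curves, and this contradicts (1) of
Definition~\ref{def}.

The same argument applies in Type 1 when $M$ is the blow up of $\bC P^n$ at a
point and $S$ is the exceptional divisor, because $M_o$ is then covered by
projective lines.
\end{ex}

In the next three paragraphs we define $\tau$, verify \eqref{kernel}, and decide
whether $\lambda>0$. Each time it is clear from the definition that $\tau$ is
smooth, proper and invariant with zero set $S'$, and that $u$ is a submersion on
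$M_o\setminus S'$ whose fibers are the principal orbits.

\subsubsection{Line bundles}\label{type1}
In Type 1, let $\tau([g,w])=|w|^2$ be the invariant Hermitian metric of $L$. In
a holomorphic trivialization,
\begin{equation}\label{local}
u=\log|w|^2+k(z)\ ,\qquad dd^cu=\pi^*\omega\ ,
\end{equation}
where $k$ is smooth and $\omega=dd^ck$ is a $G$-invariant form on $B$. The
radial vector field gives \eqref{kernel}. The map $\pi_*$ identifies $\cD$ with
$TB$, and $\lambda$ with the Hermitian form of $\omega$. So $\lambda$ is positive
definite everywhere if $\omega>0$, and nowhere otherwise. The condition
$\omega>0$ is equivalent to the negativity of $L$, since the logarithm of a
negatively curved metric can be averaged over $G$.

\subsubsection{Morimoto-Nagano spaces}\label{type2}
Let $\theta$ be the involution of $\fg^\bC$ that equals $1$ on $\fk^\bC$ and
$-1$ on $\fp^\bC$. Extend the scalar product of $\fg$ to a Hermitian product on
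$\fg^\bC$. Then $\theta$ and the $\Ad_g$, $g\in G$, are unitary. For $X\in\fp$
the operator $i\ad_X$ is Hermitian and anticommutes with $\theta$, so its
spectrum, with multiplicities, is symmetric about $0$. As $K$ is transitive on
spheres, its eigenvalues are $a_1\|X\|,\dots,a_N\|X\|$, with $a_j$ independent
of $X$. Rescale the norm of $\fp$ so that $\max a_j=1$, and use \eqref{polar} to
define
$$\tau(g\,e^{iX}\cdot o)=\|X\|^2\ ,\qquad g\in G,\ X\in\fp\ .$$

Consider the equivariant holomorphic map
$$\Phi:M_o\longrightarrow\End(\fg^\bC)\ ,\qquad
\Phi(g\cdot o)=\Ad_g\theta\Ad_g^{-1}\ ,\quad g\in G^\bC\ .$$
Its differential at $o$ is $Y\mapsto2\ad_Y\theta$, which is injective on
$\fp^\bC$. So $\Phi$ is an immersion. For $g\in G$ and $X\in\fp$,
$$\Phi(g\,e^{iX}\cdot o)=\Ad_g\;e^{2i\ad_X}\;\theta\Ad_g^{-1}\ .$$
The singular values of $\Phi$ are therefore the numbers $e^{2a_ju}$, and its
operator norm and Hilbert-Schmidt norm satisfy
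\begin{equation}\label{norms}
\log\|\Phi\|_{\rm op}=2u\ ,\qquad
\|\Phi\|_{\rm HS}^2=\sum_j\cosh(4a_ju)\ .
\end{equation}

The logarithm of any norm of a holomorphic map is plurisubharmonic, so the first
identity gives $\cL u\geq0$. In the second, the left side is strictly
plurisubharmonic because $\Phi$ is an immersion, and the right side is
$h\circ u$ with $h'>0$ on $(0,\infty)$. By \eqref{chain}, $\lambda>0$.

Every point of $M_o$ lies on one of the holomorphic curves
\begin{equation}\label{leaf}
\zeta\longmapsto g\,e^{\zeta Z}\cdot o\ ,\qquad g\in G,\ Z\in\fp,\ \|Z\|=1\ ,
\end{equation}
and along them $u=|\Im\zeta|$. Off $S'$, the vector $v=\p/\p(\Im\zeta)$ thus has
$du(v)\ne0$ and $\cL u(v)=0$. A null vector of a semidefinite form lies in its
kernel, so \eqref{kernel} holds.

\subsubsection{Manifolds of mixed type}\label{type3}
The function of \S\ref{type2} on $F_o$ is $G_Q$-invariant, so it extends to a
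$G$-invariant function $\tau$ on $M_o=G\times_{G_Q}F_o$. It suffices to work at
a point $x\in F_o\setminus S'$.

Let $T$ be the connected center of $G_Q$, and let $\fm=\fg_Q^\perp\neq 0$. As
$B$ is a flag manifold, $G_Q$ is the centralizer of $T$, so $T$ fixes no
non-zero vector of $\fm$. On the other hand $T$ acts trivially on $F$, because
$\mathfrak{so}_{s+1}$ has no center. In the decomposition
$$T_xM=T_xF\oplus\wh\fm_x\ ,\qquad \wh\fm_x:=\{\wh X_x:X\in\fm\}\simeq\fm\ ,$$
the two summands are therefore the image and the kernel of averaging over $T$.
Since $J$ and $dd^cu$ are $T$-invariant, the summands are $J$-invariant and
$dd^cu$-orthogonal. So the vector $v\in T_xF$ of \S\ref{type2} is in the kernel
of $dd^cu$ on all of $T_xM$. This is \eqref{kernel}.

Let $I$ be the complex structure of $B$ at the base point, viewed as an
$\Ad_{G_Q}$-invariant endomorphism of $\fm$. The projection onto $B$ is
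holomorphic, so $J\wh X_x=\wh{(IX)}_x$ for $X\in\fm$. The invariance of the
$1$-form $d^cu$ gives
$$dd^cu(\wh X,\wh Y)=d^cu([\wh X,\wh Y])=-d^cu(\wh{[X,Y]})\ ,\qquad
X,Y\in\fg\ .$$
For an orthonormal basis $(X_j)$ of $\fm$, the element $C=\sum_j[X_j,IX_j]$ does
not depend on the basis. It is therefore fixed by $G_Q$, and so belongs to the
Lie algebra of $T$. Hence $\wh C_x=0$ and
\begin{equation}\label{trace}
\sum_j\cL u\big((\wh X_j)_x\big)=-d^cu(\wh C_x)=0\ .
\end{equation}
The space $\wh\fm_x$ is complex and tangent to $G\cdot x$, so it lies in
$\cD_x$. By \eqref{trace}, $\lambda$ is nowhere positive definite.

\subsubsection{Proof of Theorem \ref{main}}
We have verified \eqref{kernel} in all cases, so Lemma~\ref{lemma} gives
($\alpha$). Properties ($\beta$) and ($\gamma$) follow from the definitions and
\eqref{local}. This proves (i). In the cases listed in (ii) we found
$\lambda>0$, and Lemma~\ref{lemma}(a) proves (ii). Applied to $F_o$, it also
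proves the last sentence of (iii).

In the other cases $\lambda$ is nowhere positive definite. Suppose that
$\sigma:M_o\to[0,R)$ is smooth, proper and strictly plurisubharmonic outside a
compact set. Its average over $G$ has the same properties, and off $S'$ it
equals $h\circ u$ for a smooth $h$. Since $h<R$ and $h(t)\to R$ as $t\to\infty$,
we have $h'(t)>0$ for some arbitrarily large $t$. On the corresponding orbits
\eqref{chain} gives $\lambda>0$, a contradiction. This proves (iii).

Finally, let $\tau'$ have the properties in (i), and let $\lambda$ be
non-degenerate. Off $S'$, the invariant function $f\circ\tau'$ is a smooth
function of $u$. By Lemma~\ref{lemma}(b) it equals $au+b$ with $a,b\in\bR$. In
Type 1, ($\gamma$) forces $a=1$, so $\tau'=e^b\tau$. In Types 2 and 3, letting
the point tend to $S'$ gives $b=0$, so $\tau'=a^2\tau$. This proves (iv). \qed

\section{Rigidity and deformations}\label{rigidity}

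\subsection{Riemann mappings}
Let $M_o(c)=\{\tau<c\}$, $0<c\le\infty$. By {\it leaves} we mean the fibers of
$L$ in Type 1, the curves \eqref{leaf} in Type 2, and the $G$-translates of
these curves of $F_o$ in Type 3, all intersected with $M_o(c)$.

Suppose that $\tau$ is a Monge-Amp\`ere exhaustion. A {\it Riemann mapping}
(\cite[Def.~4.1]{KPS}, lifted from the Remmert reductions) is a diffeomorphism
$\varphi$ of $M_o(c)$ onto a complex manifold $\cX$ such that
$\tau\circ\varphi^{-1}$ is a Monge-Amp\`ere exhaustion, and leaves are sent
biholomorphically to leaves of its Monge-Amp\`ere foliation. We call $\varphi$
{\it normal} if it also carries $\cD$ to the complex tangent distribution of the
level sets of $\tau\circ\varphi^{-1}$. A map is {\it CR} on a submanifold $N$ if
its differential commutes with $J$ on $TN\cap JTN$.

\subsection{The rigidity theorem}

\begin{theo}\label{rigid}\hfill
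\begin{itemize}
\item[i)] Let $M$ be of Type 2 or 3, and $c\leq\infty$. A smooth map $\varphi$
from $M_o(c)$ to a complex manifold $\cX$ that is holomorphic on the leaves and
CR on $S'$ is holomorphic.
\item[ii)] Let $M$ be of Type 1 with $L$ negative. A normal Riemann mapping of
$M_o(\infty)$ that is holomorphic on $S'$ is biholomorphic.
\item[iii)] For $M$ as in {\rm (ii)} and every $c\le\infty$, there are
non-holomorphic Riemann mappings of $M_o(c)$ that are holomorphic on $S'$, and
there are non-holomorphic normal ones. If $L=\mathcal O(-1)$ over $\bC P^1$ and
$c<\infty$, a non-holomorphic Riemann mapping can have both properties.
\end{itemize}
\end{theo}

This settles the claims of \cite[Thm.~4.2]{KPS}. In Type 2, $S'$ is totally real
and the CR condition is empty. So every Riemann mapping is biholomorphic, which
contains the claimed {\it soul rigidity}. In Type 3 the claim concerns
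Monge-Amp\`ere spaces that do not exist, and (i) is the implication that remains
meaningful. In Type 1, {\it soul semi-rigidity} means that there are
non-holomorphic Riemann mappings, but none that is holomorphic on $S'$. It is
claimed for $c=\infty$, and its failure ({\it full deformability}) is claimed
for one $M$ and all $c<\infty$. By (iii), with the definition as printed, the
first claim is false and the second is true. The proof in \cite{KPS} takes every
Riemann mapping to be normal. If this is added to the definition, both claims
hold by (ii) and (iii).

The proof of (i) is a group version of the analytic continuation behind the
uniqueness of adapted complex structures (\cite{LS}; see also \cite{HK}). The
use of Liouville's theorem in (ii) and the last example in (iii) follow
\cite{Bu,BD,PS}.

\subsubsection{Proof of Theorem \ref{rigid}}
If $c_t(\zeta)$ is a smooth family of holomorphic curves in $\cX$, then
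$\p_tc_t|_{t=0}$ is a holomorphic section of $c_0^*T\cX$, because $\p_t$
commutes with $\p_{\bar\zeta}$ in local coordinates. We use this in (i) and
(ii).

\smallskip
(i) Fix a leaf $\gamma(\zeta)=e^{\zeta Z}\cdot o$, $|\Im\zeta|<\sqrt c$, with
$Z\in\fg$ and $o\in S'$. Its $G$-translates cover $M_o(c)$, and $\varphi\circ g$
satisfies the hypotheses for each $g\in G$. So it suffices to prove that
$d\varphi$ is complex linear along $\gamma$. For $Y,Y'\in\fg$ put
$$s_{Y+iY'}(\zeta)=d\varphi(\wh Y_{\gamma(\zeta)})
+J\,d\varphi(\wh{Y'}_{\gamma(\zeta)})\ .$$
The families $\varphi(e^{tY}\cdot\gamma(\zeta))$ show that $s_W$ is a
holomorphic section of $(\varphi\circ\gamma)^*T\cX$ for each $W\in\fg^\bC$. It
depends complex linearly on $W$.

Let $\fh\subset\fg^\bC$ be the isotropy algebra of $o$. That of $\gamma(\zeta)$
is $\Ad_{e^{\zeta Z}}\fh$, and it consists of the $Y+iY'$ with
$\wh Y=-J\wh{Y'}$ at $\gamma(\zeta)$. The vectors $v=\wh{Y'}_{\gamma(\zeta)}$ so
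obtained are exactly the complex tangent vectors of the $G$-orbit, and
$s_{Y+iY'}(\zeta)=J\,d\varphi(v)-d\varphi(Jv)$. Hence $\varphi$ is CR on the
orbit at $\gamma(\zeta)$ if and only if
$$s_{\Ad_{e^{\zeta Z}}W}(\zeta)=0\qquad\text{for all }W\in\fh\ .$$
The left side is holomorphic in $\zeta$. It vanishes for real $\zeta$, where the
orbit is $S'$, so it vanishes identically. For $\Im\zeta\neq0$, the tangent
space is spanned by $\cD$ and the leaf direction. So $d\varphi$ is complex
linear at these points, and by continuity along all of $\gamma$.

\smallskip
(ii) Let $J'$ be the pull-back of the complex structure of $\cX$. Let $\cH$ be
the horizontal distribution of the Chern connection of $L$. It equals $\cD$ off
$S'$, and $TS'$ along $S'$. By hypothesis $J'$ preserves $\cH$, and it agrees
with $J$ on the fibers and on $TS'$. Hence $du\circ J'=du\circ J$, and
$dd^cu=\pi^*\omega$ for both structures. As $\tau=e^u$ is strictly
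plurisubharmonic for $J'$, formula \eqref{chain} gives $\pi^*\omega(v,J'v)>0$
for $0\ne v\in\cD$.

Fix $b\in B$ and $0\neq\xi\in L_b$, and identify each $\cH_{\zeta\xi}$,
$\zeta\in\bC$, with $V=T_bB$. Let $E_\zeta\subset V^\bC$ be the
$(-i)$-eigenspace of $J'$ at $\zeta\xi$, so that $E_0=V^{01}$. The Hermitian
form $i\omega(v,\bar v)$ is positive on each $E_\zeta$, negative on $V^{10}$,
and makes $V^{01}$ and $V^{10}$ orthogonal. So $E_\zeta$ is the graph of a
linear map $A_\zeta:V^{01}\to V^{10}$ of norm less than $1$, and $A_0=0$.

Let $\xi_t$ be the parallel transport of $\xi$ along a curve with initial
velocity $v\in V$. The family $\varphi(\zeta\xi_t)$ shows that
$d\varphi_{\zeta\xi}(v)$ is holomorphic in $\zeta$. The complex linear extension
$V^\bC\to T\cX$ of this map has kernel $E_\zeta$, of constant dimension. Hence
$A_\zeta$ is holomorphic in $\zeta$. By Liouville's theorem $A_\zeta\equiv0$,
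that is, $J'=J$.

\smallskip
(iii) For a non-constant smooth function $\vartheta:B\to\bR$, the map
$\xi\mapsto e^{i\vartheta(\pi(\xi))}\xi$ is a Riemann mapping of $M_o(c)$ onto
itself. It is the identity on $S'$, and it is not holomorphic.

Next, every Hamiltonian flow of $(B,\omega)$ lifts to a flow of unitary
automorphisms of $L$ that preserve the connection (\cite{Ko}). These are normal
Riemann mappings. A non-trivial flow that is the identity on an open set of $B$
gives non-holomorphic ones.

Finally, let $L=\mathcal O(-1)$ over $\bC P^1$ and $c<\infty$. In \eqref{local}
take $k=\log(1+|z|^2)$, so that $\cH^{10}$ is spanned by $U=\p_z-k_z\,w\,\p_w$.
Choose a smooth compactly supported function $m(z)\not\equiv0$ with
$|m|\le c^{-1/2}$. Then $|wm|<1$ on $M_o(c)$. Let $J'$ be the almost complex
structure whose $(0,1)$-vectors are spanned by
$$\p_{\bar w}\qquad\text{and}\qquad \overline U+w\,m(z)\,U\ ,$$
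with $J'=J$ outside the chart. The bracket of these fields is
$-k_{\bar z}\p_{\bar w}$, so $J'$ is integrable by the Newlander-Nirenberg
theorem. It agrees with $J$ on the fibers and along $S'$. It preserves the real
plane field $\cH$ and induces the same orientation on it as $J$. Hence, for $J'$
too, $dd^cu=\pi^*\omega$ has the fibers as its kernel and $\lambda>0$. By
Lemma~\ref{lemma}, $\tau$ is a Monge-Amp\`ere exhaustion for $J'$. The identity
map $(M_o(c),J)\to(M_o(c),J')$ is the required Riemann mapping. \qed

\end{document}
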